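\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\ee{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Primes in short intervals and polynomial phases]{A short proof of discorrelation between primes in short intervals and polynomial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=N^\theta$ with $\theta>2/3$, and let $g$ be a polynomial. Matom\"aki and Shao proved that
\[ \sum_{N<n\le N+H}\Lambda(n)\e(g(n)) \]
is small unless the coefficients of $g$ lie on major arcs. We give a simpler proof with the same bounds. The type-II estimate comes from a single mixed derivative of $g(\ell m)$, and the phases $n^{it}$ which escape it are handled by H\"older's inequality.
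\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a large integer and put $H=N^\theta$, where $0<\theta\le1$. This paper concerns the sum
\begin{equation}\label{eq:sum}
\sum_{N<n\le N+H}\Lambda(n)\e(g(n)),
\end{equation}
in which $\Lambda$ is the von Mangoldt function, $g$ is a real polynomial and $\e(x)=\exp(2\pi ix)$. Our aim is a short proof that it can be large only for the obvious reason.

For long intervals the subject goes back to Vinogradov, and Green and Tao~\cite{GTmob} extended it to nilsequences. In short intervals, Huxley~\cite{Hux} treated constant $g$ for $\theta>7/12$, Zhan~\cite{Zhan} linear $g$ for $\theta>5/8$, and Huang~\cite{Huang} monomials for $\theta>19/24$. Matom\"aki and Shao~\cite{MS} reached $\theta>2/3$ for every polynomial. We reprove their three exponential sum estimates \cite[Theorems 1.1, 1.3 and 1.4]{MS}. In all of them $k$ is a positive integer, $A\ge2$, and $N$ is sufficiently large in terms of $k$, $\theta$ and $A$.

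\begin{theorem}\label{thm:alpha}
Fix $2/3<\theta\le1$ and put $H=N^\theta$. If $\alpha\in\R$ satisfies
\[ \Big|\sum_{N<n\le N+H}\Lambda(n)\e(\alpha n^k)\Big|\ge\frac H{(\log N)^A}, \]
then $\|q\alpha\|\le(\log N)^{O_k(A)}/(N^{k-1}H)$ for some positive integer $q\le(\log N)^{O_k(A)}$.
\end{theorem}

This is the minor arc input for the Waring--Goldbach theorem in~\cite[Section 5]{MS}, whose deduction we do not repeat. It follows from the main result, which allows any polynomial.

\begin{theorem}\label{thm:g}
Fix $2/3<\theta\le1$ and put $H=N^\theta$. If the real polynomial $g(x)=\sum_{j=1}^k\alpha_j(x-N)^j$ satisfies
\[ \Big|\sum_{N<n\le N+H}\Lambda(n)\e(g(n))\Big|\ge\frac H{(\log N)^A}, \]
then for some positive integer $q\le(\log N)^{O_k(A)}$ we have
\[ \|q\alpha_j\|\le\frac{(\log N)^{O_k(A)}}{H^j}\qquad(1\le j\le k). \]
\end{theorem}

For the M\"obius function no polynomial has to be excluded.

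\begin{theorem}\label{thm:mu}
Fix $2/3<\theta\le1$ and put $H=N^\theta$. Every real polynomial $g$ of degree at most $k$ satisfies
\[ \Big|\sum_{N<n\le N+H}\mu(n)\e(g(n))\Big|\le\frac H{(\log N)^A}. \]
\end{theorem}

We keep the plan of~\cite{MS}: decompose $\Lambda$ by Heath-Brown's identity, show that a large type-II sum makes $\e(g(n))$ resemble $n^{it}$, and exclude large $t$ with Dirichlet polynomials. The three laborious steps of that plan are replaced.
\begin{enumerate}
\item In~\cite{MS} a system of $k$ approximate congruences between the $\alpha_j$ is extracted from the type-II sum by an induction over all the coefficients of a differenced phase. We use only one coefficient, the mixed derivative of $g(\ell m)$. It depends on the product $\ell m$ alone, and no induction is needed.
\item In~\cite{MS} the congruences are then shifted, lifted to $\R$, solved, and matched with the Taylor series of the logarithm on short progressions. Here $n^{it}$ appears on integrating the mixed derivative.
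\item In~\cite{MS} large $t$ is excluded by quoting a trilinear estimate of Baker, Harman and Pintz~\cite{BHP}. We use H\"older's inequality and one moment bound, which is proved below. Huxley's large value theorem and the grouping of the variables into three blocks are not needed.
\end{enumerate}
No lemma of~\cite{MS} is assumed. The classical estimates that we quote are listed in Section~\ref{sec:overview}.

Shorter intervals have since been reached, by longer arguments. Kanigowski, Lema\'nczyk and Radziwi{\l}{\l}~\cite{KLR} went slightly below $2/3$ with a weaker saving. Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT} obtained $\theta>5/8$, also for nilsequences (see~\cite{Ter} for quantitative bounds), and Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang~\cite{MPPTW} obtained $\theta>3/5$. For polynomial phases, the proofs in~\cite{MSTT,MPPTW} build on the type-II analysis of~\cite{MS}, use trilinear estimates of Baker--Harman--Pintz type, and add a further class of sums. We do not recover their ranges.

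Section~\ref{sec:overview} states three propositions, which are proved in Sections~\ref{sec:types} and~\ref{sec:freq}. The theorems are deduced from them in Section~\ref{sec:combine}.

\section{Overview of proof}\label{sec:overview}

Write $I=(N,N+H]$. Dyadic scales $L,M,L_i$ are taken from $\{1,2,4,\dots\}$, and $m\sim M$ means $M\le m<2M$. The notation $X\lesssim Y$, or $Y\gtrsim X$, stands for
\[ |X|\le(\log N)^{O_k(A)}Y. \]
When it occurs in both the hypothesis and the conclusion of a statement, the constant in the new exponent depends only on $k$ and on the constants in the old ones. Constants implied by $\ll$ may depend on $k,\theta,A$, and are absorbed by $\lesssim$ because $N$ is large. The letter $c$ denotes a fixed positive number.

All polynomials in one variable are real and have degree at most $k$. Since norms on a finite-dimensional space are equivalent, such a polynomial $S$ satisfies
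\begin{equation}\label{eq:norms}
\sup_J|S|\asymp\max_{0\le j\le k}|S^{(j)}(x_0)|\,|J|^j
\end{equation}
for any interval $J$ and any $x_0$ within $O(|J|)$ of it.

Call a number $\alpha$ \emph{$\ee$-rational} if $\|q\alpha\|\lesssim\ee$ for some positive integer $q\lesssim1$. Call a polynomial \emph{rational} if it lies in $q^{-1}\Z[x]$ for some positive integer $q\lesssim1$. A polynomial $P$ is \emph{major on $J$} if
\[ P=R+S,\qquad R\text{ rational},\qquad S'\lesssim1/|J|\text{ on }J. \]
This property is preserved by sums and differences. If $x_0$ is an integer within $O(|J|)$ of $J$, then by~\eqref{eq:norms} it holds exactly when the coefficient of $(x-x_0)^j$ in $P$ is $|J|^{-j}$-rational for each $j\ge1$. On taking a common denominator, we see that the conclusion of Theorem~\ref{thm:g} says that $g$ is major on $I$.

A large type-I sum gives this conclusion directly.

\begin{proposition}[Type-I estimate]\label{prop:I}
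Let $M\ll N^{2/3}$, and for each $m\sim M$ let $J_m\subset I/m$ be an interval. If
\[ \sum_{m\sim M}\Big|\sum_{\ell\in J_m}\e(g(\ell m))\Big|\gtrsim H, \]
then $g$ is major on $I$.
\end{proposition}

A type-II sum cannot do as well, because a factor $(\ell m)^{it}$ can be absorbed in its coefficients. We therefore say that $g$ \emph{has frequency $t$} if
\begin{equation}\label{eq:freq}
g=R+S,\qquad R\text{ rational},\qquad S'(x)-\frac t{2\pi x}\lesssim\frac1H\text{ on }I.
\end{equation}
A decomposition of this shape also appears in~\cite[Proposition 3.8]{MRTTZ}. If~\eqref{eq:freq} holds with $t\lesssim N/H$, then $g$ is major on $I$.

\begin{proposition}[Type-II estimate]\label{prop:II}
Let $LM\asymp N$ and $L,M\ll N^{2/3}$. Let $a_\ell$ and $b_m$ be bounded by $1$ and supported on $\ell\sim L$ and $m\sim M$. If
\[ \Big|\sum_{\ell m\in I}a_\ell b_m\e(g(\ell m))\Big|\gtrsim H, \]
then $g$ has frequency $t$ for some $|t|\le N^{k+1}$.
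\end{proposition}

The proof rests on the identity
\begin{equation}\label{eq:mixed}
\frac{\partial^2}{\partial\ell\,\partial m}\,g(\ell m)=h(\ell m),\qquad\text{where }h(x)=(xg'(x))'.
\end{equation}
A large bilinear sum over a box forces the mixed derivative at a corner to be nearly rational. Moving the box, we find that many values of the single polynomial $h$ are nearly rational, so $h$ is close to a rational polynomial. The frequency $t$ is then a constant of integration.

To bound $t$ we use the special form of the coefficients. A sequence is \emph{basic at scale $L$} if it is the restriction of $1$ or of $\mu$ to a subinterval of $[L,2L)$.

\begin{proposition}[Frequency estimate]\label{prop:freq}
Let $f=a_1*\dots*a_r$ with $r\le6$, where $a_i$ is basic at a scale $L_i\le(2N)^{1/3}$ and $L_1\cdots L_r\asymp N$. If $g$ has frequency $t$, where $|t|\le N^{k+1}$, and
\begin{equation}\label{eq:flarge}
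\Big|\sum_{n\in I}f(n)\e(g(n))\Big|\gtrsim H,
\end{equation}
then $t\lesssim N/H$.
\end{proposition}

Apart from Perron's formula, the proofs of Theorems~\ref{thm:alpha} and~\ref{thm:g} quote four estimates. The first is Shiu's bound~\cite{Shiu} for the $r$-fold divisor function:
\begin{equation}\label{eq:div}
\sum_{x<n\le x+y}\tau_r(n)^s\ll_{r,s}y(\log y)^{O_{r,s}(1)}\qquad(y\ge2,\ 0\le x\le y^2).
\end{equation}
The second is the mean value theorem~\cite[Theorem 9.1]{IK}:
\begin{equation}\label{eq:mvt}
\int_{-T}^T\Big|\sum_{n\le X}c_nn^{-iu}\Big|^2\d u\ll(T+X)\sum_{n\le X}|c_n|^2.
\end{equation}
The third comes from the first and second derivative tests~\cite[Chapter 8]{IK}:
\begin{equation}\label{eq:vdc}
\sum_{n\sim L}n^{iv}\ll\frac L{1+|v|}+|v|^{1/2}\qquad(v\in\R).
\end{equation}
For the fourth, let $B\ge1$ and $L\ge2$, let $a$ be $1$ or $\mu$, and let $\mathcal P\subset[L,2L)$ be an arithmetic progression with common difference $q\le(\log L)^B$. Then
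\begin{equation}\label{eq:zfr}
\sum_{n\in\mathcal P}a(n)n^{-1+iv}\ll_B\frac1{|v|}+\frac1{(\log L)^B}\qquad(1\le|v|\le L^B).
\end{equation}
For $a=1$ this is the first derivative test when $|v|\le L/q$, while van der Corput's higher derivative tests save a power of $L$ otherwise. For $a=\mu$ it is the usual consequence of the Vinogradov--Korobov zero-free region and Siegel's theorem. See~\cite[Lemma 2.7]{MRT} and~\cite[Lemma 3.9]{MSTT}. It is a statement about long sums, and the proof in~\cite{MS} needs this input as well.

\section{Proof of Propositions~\ref{prop:I} and~\ref{prop:II}}\label{sec:types}

We need versions of two lemmas of Vinogradov and Weyl; compare~\cite[Lemma 4.5 and Proposition 4.3]{GT}. For completeness we prove both. The first proof uses interpolation, a device familiar from counting integer points near a curve~\cite{HS}.

\begin{lemma}\label{lem:vin}
Let $P$ have degree at most $d\le k$, let $J$ be a half-open interval, and let $0<\ee\le N^{-c}$. Suppose that $P(n)$ is $\ee$-rational for $\gtrsim|J|$ integers $n\in J$. Then either $|J|\lesssim1$, or $P-R\lesssim\ee$ on $J$ for some rational $R$ of degree at most $d$.
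\end{lemma}

In the second case, if $J$ is within $O(|J|)$ of the origin, then~\eqref{eq:norms} shows that the coefficient of $x^j$ in $P$ is $\ee|J|^{-j}$-rational.

\begin{proof}
Multiply $P$ by the most popular denominator and enlarge $\ee$ by a factor $\lesssim1$. We may then assume that $\|P(n)\|\le\ee$ for at least $\delta|J|$ integers $n\in J$, where $1\ge\delta\gtrsim1$. Call these integers good. If $\delta|J|<d+1$ we are done. Otherwise bisect repeatedly, keeping a half with the most good integers, to get $J=J_0\supset\dots\supset J_s$ with $d+1\le\delta|J_s|<2(d+1)$.

Each $J_i$ contains at least $\delta|J_i|$ good integers. Choose $d+1$ of them at mutual distances $\gg\delta|J_i|$, and call these its nodes. By Lagrange interpolation, a polynomial of degree at most $d$ which is bounded by $\ee$ at the nodes of $J_i$ is bounded by $K\ee$ within distance $|J_i|$ of $J_i$. Here $K\ll\delta^{-d}$ does not depend on $i$.

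Let $R$ be the polynomial of degree at most $d$ whose value at each node $n$ of $J_s$ is the integer nearest to $P(n)$. Then $R\in q^{-1}\Z[x]$, where $q\lesssim1$ is the product of the distances between these nodes. Suppose that $|P-R|\le\ee$ at the nodes of $J_i$, as is true for $i=s$. At a node $n$ of $J_{i-1}$, the number $R(n)\in q^{-1}\Z$ is then within $(K+1)\ee<1/q$ of the integer nearest to $P(n)$, and so equals it. Thus $|P-R|\le\ee$ at the nodes of $J_{i-1}$ too. On reaching $J_0$ we get $|P-R|\le K\ee$ on $J$.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $J'\subset J$ be intervals with $|J|\ge N^c$. If $|\sum_{n\in J'}\e(P(n))|\gtrsim|J|$, then $P$ is major on $J$.
\end{lemma}

\begin{proof}
Put $X=|J|$, translate by an integer so that $J\subset(0,2X]$, and let $\alpha=P'(0)$. We use induction on the degree, and first show that $P(x)-\alpha x$ is major on $J$. This is trivial if $\deg P\le1$. Otherwise, squaring the hypothesis gives $\gtrsim X$ integers $|y|\le X$ with
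\[ \Big|\sum_{n\in J'\cap(J'-y)}\e(P(n+y)-P(n))\Big|\gtrsim X. \]
For these $y$ the linear coefficient $P'(y)-\alpha$ of the phase is $X^{-1}$-rational, by induction. By Lemma~\ref{lem:vin}, $P'-\alpha$ differs by $\lesssim1/X$ from a rational polynomial of degree less than $k$ on $(-2X,2X]$. Integrating this polynomial proves the claim.

Now write $P(x)=\alpha x+R(x)+S(x)$ with $R\in q^{-1}\Z[x]$, $q\lesssim1$ and $S'\lesssim1/X$ on $J$. Remove $\e(S(n))$ by partial summation, and $\e(R(n))$ by fixing $n$ modulo $q$. What remains is a geometric series of size $\gtrsim X$ with ratio $\e(q\alpha)$. Hence $\|q\alpha\|\lesssim1/X$, and $\alpha x$ is major on $J$ as well.
\end{proof}

The next proof is a condensed form of the type-I argument in~\cite{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Each inner sum is $O(H/M)$, so $\gtrsim M$ of them have size $\gtrsim H/M$. For these $m$ the polynomial $g(mx)$ is major on $I/m$, by Lemma~\ref{lem:weyl}. We show by induction on $d=\deg g$ that this makes $g$ major on $I$, constant $g$ being trivial.

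If $\alpha$ is the leading coefficient of $g$, then $\alpha m^d$ is $(M/H)^d$-rational for $\gtrsim M$ values $m\sim M$. By Lemma~\ref{lem:vin}, $\alpha$ is $H^{-d}$-rational; in the case $M\lesssim1$ we simply absorb one such $m^d$ into the denominator. So $P(x)=\alpha(x-N)^d$ is major on $I$, and by the definition $P(mx)$ is major on $I/m$ for every $m$. The induction hypothesis now applies to $g-P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
Put $X=\lfloor H/M\rfloor$ and $Y=\lfloor H/L\rfloor$. Then $N^c\le X\ll L$, $N^c\le Y\ll M$ and $XY\asymp H^2/N$. The given sum equals $(XY)^{-1}\sum_{\ell,m}\Sigma(\ell,m)$, where
\[ \Sigma(\ell,m)=\sum_{\substack{1\le x\le X,\ 1\le y\le Y\\(\ell-x)(m-y)\in I}}a_{\ell-x}b_{m-y}\,\e\big(g((\ell-x)(m-y))\big). \]
This vanishes unless $\ell\asymp L$, $m\asymp M$, and $\ell m$ lies in a fixed interval $I^*=(N,N+O(H)]$ containing $I$. There are $O(H)$ such pairs, so $|\Sigma(\ell,m)|\gtrsim XY$ for $\gtrsim H$ of them.

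\subsubsection*{One box}
Fix such a pair, and put $P(x,y)=g((\ell-x)(m-y))$. The Cauchy--Schwarz inequality in $x$ gives
\[ \sum_{1\le y,y'\le Y}\Big|\sum_{x\in J_{y,y'}}\e(P(x,y)-P(x,y'))\Big|\gtrsim XY^2 \]
for certain intervals $J_{y,y'}\subset(0,X]$. Fix $y'$ so that the inner sum has size $\gtrsim X$ for $\gtrsim Y$ values of $y$. For these $y$, the linear coefficient
\[ \partial_xP(0,y)-\partial_xP(0,y') \]
is $X^{-1}$-rational by Lemma~\ref{lem:weyl}. It is a polynomial in $y$, so by Lemma~\ref{lem:vin} its own linear coefficient $\partial_y\partial_xP(0,0)$ is $(XY)^{-1}$-rational. In view of~\eqref{eq:mixed}, this says that $h(\ell m)$ is $(N/H^2)$-rational.

\subsubsection*{All boxes}
By the Cauchy--Schwarz inequality and~\eqref{eq:div}, our $\gtrsim H$ pairs have
\[ \gtrsim H^2\Big/\sum_{n\in I^*}\tau_2(n)^2\gtrsim H \]
distinct products. Lemma~\ref{lem:vin} therefore gives a rational $R_1$ of degree less than $k$ with $h-R_1\lesssim N/H^2$ on $I^*$. The operator $R\mapsto(xR')'$ sends $x^j$ to $j^2x^{j-1}$, so $R_1=(xR')'$ for a rational $R$. Put $S=g-R$ and $t=2\pi NS'(N)$. Then $(xS')'\lesssim N/H^2$ on $I$, and integration gives
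\[ xS'(x)-\frac t{2\pi}\lesssim\frac NH\qquad(x\in I). \]
This is~\eqref{eq:freq}. Finally, the left side is a polynomial with value $-t/2\pi$ at $x=0$. Expanding it about $N$ and using~\eqref{eq:norms}, we get $t\lesssim(N/H)^{k+1}$, so $|t|\le N^{k+1}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:freq}}\label{sec:freq}

The following bound is a weak substitute for Montgomery's mean value conjecture, which would allow $T=L^{p/2}$ with a loss of $L^{o(1)}$. The second half of its proof is the standard duality argument of Hal\'asz and Montgomery. For both, see~\cite[Chapter 7]{Mon}.

\begin{lemma}\label{lem:moment}
Let $F(u)=\sum_{n\sim L}c_nn^{-1-iu}$, where $L\ge4$ and $|c_n|\le1$. If $2\le p\le p_0$ and $T\le L^{p/3}$, then
\[ \int_{-T}^T|F(u)|^p\d u\ll_{p_0}(\log L)^{O_{p_0}(1)}. \]
\end{lemma}

\begin{proof}
We may take $T=L^{p/3}$. Note that $|F|\le1$. Unless $3<p<4$, the integer $j=\lfloor p/2\rfloor$ is at least $p/3$. Then $|F|^p\le|F^j|^2$ and $T\le L^j$, so the claim follows from~\eqref{eq:mvt} applied to $F^j$, together with~\eqref{eq:div}.

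Suppose that $3<p<4$. For a large absolute constant $K$, put
\[ E=\{u\in[-T,T]:|F(u)|^2>KT^{1/2}/L\},\qquad W=\int_E|F(u)|^2\d u. \]
We have $W=\sum_{n\sim L}\overline{c_n}\,n^{-1}\int_EF(u)n^{iu}\d u$. The Cauchy--Schwarz inequality, the bound $2|F(u)F(v)|\le|F(u)|^2+|F(v)|^2$ and~\eqref{eq:vdc} give
\[ W^2\le\frac1L\int_E\int_E|F(u)|^2\Big|\sum_{n\sim L}n^{i(u-v)}\Big|\d v\d u\ll W\Big(\log L+\frac{|E|T^{1/2}}L\Big). \]
Since $|E|T^{1/2}/L\le W/K$, it follows that $\int_E|F|^p\le W\ll\log L$. By~\eqref{eq:mvt}, the rest of $[-T,T]$ contributes
\[ \ll\Big(\frac{T^{1/2}}L\Big)^{(p-2)/2}\,\frac TL=L^{p(p-4)/12}\le1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
By~\eqref{eq:freq} we have $\e(g(n))=\e(R(n))n^{it}\e(\phi(n))$, where $\e(R(n))$ has a period $q\lesssim1$ and $\phi'\lesssim1/H$ on $I$. Remove the last factor by partial summation, and the first by restricting each $a_i$ to a suitable residue class modulo $q$. Keeping the names $a_i$ and $f$, we obtain half-integers $x,y\asymp N$ with $0<y-x\le H$ and
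\[ \Big|\sum_{x<n<y}f(n)n^{it}\Big|\gtrsim H. \]
For a sufficiently large constant $C=C(k)$, put
\[ T=\frac NH(\log N)^{CA},\qquad F_i(u)=\sum_{n\sim L_i}a_i(n)n^{-1+i(t-u)},\qquad F=F_1\cdots F_r. \]
The function $f$ is supported on $n\asymp N$ and bounded by $\tau_6$. Perron's formula~\cite[Section 5.1]{MV} therefore gives
\[ \sum_{x<n<y}f(n)n^{it}=\frac1{2\pi}\int_{-T}^TF(u)\frac{y^{1+iu}-x^{1+iu}}{1+iu}\d u+O\Big(\frac NT(\log N)^{O(1)}\Big). \]
Here we bounded the error $\sum_{n\asymp N}\tau_6(n)\min(1,N/(T|n-x|))$, and its analogue for $y$, by using~\eqref{eq:div} on intervals of length $N/T$. The fraction in the integral has modulus at most $y-x\le H$. Hence
\begin{equation}\label{eq:lower}
\int_{-T}^T|F(u)|\d u\ge(\log N)^{-C_0A},
\end{equation}
where $C_0=C_0(k)$ does not depend on $C$. It suffices to show that~\eqref{eq:lower} fails when $|t|>2T$.

Put $\eta=(\theta-2/3)/10\le1/30$. Reorder the factors so that $L_1,\dots,L_s$ are the scales exceeding $N^\eta$, and let $Z=L_1\cdots L_s$. Then $N^{1-6\eta}\ll Z\ll N$, and in particular $s\ge1$. For $i\le s$ define $p_i$ by $L_i^{p_i}=Z^{1-\eta}$. Since $N^\eta<L_i\le(2N)^{1/3}$ and $T^3=N^{1-30\eta+o(1)}$, we have
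\[ 2\le p_i\le\frac1\eta,\qquad T\le L_i^{p_i/3},\qquad\sum_{i\le s}\frac{1-\eta}{p_i}=1. \]
Bound $|F_i|$ by $1$ for $i>s$. H\"older's inequality and Lemma~\ref{lem:moment} give
\[ \int_{-T}^T|F|^{1-\eta}\le\prod_{i\le s}\Big(\int_{-T}^T|F_i|^{p_i}\Big)^{(1-\eta)/p_i}\ll(\log N)^{O_\eta(1)}. \]
If $|t|>2T$, then $T\le|t-u|\le2N^{k+1}$ throughout the range of integration. So~\eqref{eq:zfr} applies to $F_1$ for every sufficiently large fixed $B$. As $|F|^\eta\le|F_1|^\eta$, we conclude that
\[ \int_{-T}^T|F|\ll_B(\log N)^{O_\eta(1)}\big(T^{-1}+(\log N)^{-B}\big)^\eta. \]
If $\theta<1$, then $T\ge N^{1-\theta}$, and a large $B$ contradicts~\eqref{eq:lower}. If $\theta=1$, then $\eta=1/30$ and $T=(\log N)^{CA}$, and we reach the same contradiction provided that $C$ was chosen large enough in terms of $k$. Thus $|t|\le2T$, with $C$ independent of $\theta$ and $A$.
\end{proof}

\section{Proof of Theorems~\ref{thm:alpha},~\ref{thm:g}, and~\ref{thm:mu}}\label{sec:combine}

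\begin{proof}[Proof of Theorem~\ref{thm:g}]
Let $z=(2N)^{1/3}$ and $\mu_z=\mu1_{[1,z]}$. The function $1_{\{1\}}-\mu_z*1$ vanishes on $[1,z]$, so its convolution cube vanishes on $[1,2N]$. Convolving the cube with $\mu$ gives Heath-Brown's identity~\cite{HB} in the form
\begin{equation}\label{eq:HB}
\mu=3\mu_z-3\mu_z*\mu_z*1+\mu_z*\mu_z*\mu_z*1*1\qquad\text{on }[1,2N].
\end{equation}
Insert this in $\Lambda=\mu*\log$, write $\log n=\int_1^{2N}1_{n>y}\d y/y$, and split every variable dyadically. By the triangle inequality, \eqref{eq:flarge} holds for some $f=a_1*\dots*a_r$ with $r\le6$, where $a_i$ is basic at scale $L_i$ and $L_1\cdots L_r\asymp N$. Moreover, $a_i$ is the indicator function of an interval whenever $L_i>z$.

We shall group the factors as $f=a*b$, so that $|a|,|b|\le\tau_6$. Deleting the values of $a$ and $b$ of modulus greater than $D$ changes the sum in~\eqref{eq:flarge} by
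\[ \ll\frac1D\sum_{n\in I}\tau_6(n)^4\ll\frac HD(\log N)^{O(1)}, \]
which is negligible for a suitable $1\le D\lesssim1$. After doing so, dividing by $D$ where necessary, and choosing among $O(1)$ dyadic ranges, we may treat $a$ and $b$ as $1$-bounded sequences with dyadic supports.

If some $L_i>z$, take $a=a_i$, which the deletion does not affect. Then $b$ is supported on $m\ll N^{2/3}$, and Proposition~\ref{prop:I} shows that $g$ is major on $I$.

Otherwise some partial product $L_1\cdots L_j$ lies in $(z,z^2]$, and we take $a=a_1*\dots*a_j$. By Proposition~\ref{prop:II}, $g$ has a frequency $t$ with $|t|\le N^{k+1}$. Proposition~\ref{prop:freq}, applied to the original $f$, gives $t\lesssim N/H$. So $g$ is again major on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Suppose that the bound fails. The preceding proof, with~\eqref{eq:HB} used directly, shows that $g$ is major on $I$. By partial summation and a division into residue classes, $|\sum_{n\in\mathcal P}\mu(n)|\gtrsim H$ for some progression $\mathcal P\subset I$ with common difference $\lesssim1$. But for $\theta>7/12$ such sums are $O_B(H(\log N)^{-B})$ for every $B$, by Ramachandra's theorem~\cite{Ram} (see also the major arc estimate in~\cite{MSTT}). This is a contradiction.
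\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Theorem~\ref{thm:g}, applied to $\alpha x^k-\alpha N^k$, gives $\alpha x^k=R+S$ with $R\in q^{-1}\Z[x]$, $q\lesssim1$ and $S'\lesssim1/H$ on $I$. The operator $\mathcal DP=xP''-(k-1)P'$ sends $x^j$ to $j(j-k)x^{j-1}$, so
\[ \mathcal DS=-\mathcal DR\in q^{-1}\Z[x]. \]
On the other hand $\mathcal DS\lesssim N/H^2\le N^{-1/3}$ on $I$, by~\eqref{eq:norms}. Hence $\mathcal DS$ vanishes at every integer of $I$, and so identically. It follows that $S(x)=\beta x^k+S(0)$, where $q(\alpha-\beta)\in\Z$. The bound on $S'$ now gives
\[ \|q\alpha\|\le q|\beta|\lesssim\frac1{N^{k-1}H}.\qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP}
R.~C. Baker, G.~Harman, and J.~Pintz.
The difference between consecutive primes. II.
{\em Proc. London Math. Soc. (3)}, 83:532--562, 2001.

\bibitem{GTmob}
B.~Green and T.~Tao.
The M\"obius function is strongly orthogonal to nilsequences.
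{\em Ann. of Math. (2)}, 175:541--566, 2012.

\bibitem{GT}
B.~Green and T.~Tao.
The quantitative behaviour of polynomial orbits on nilmanifolds.
{\em Ann. of Math. (2)}, 175:465--540, 2012.

\bibitem{HB}
D.~R. Heath-Brown.
Prime numbers in short intervals and a generalized Vaughan identity.
{\em Canad. J. Math.}, 34:1365--1377, 1982.

\bibitem{Huang}
B.~Huang.
Exponential sums over primes in short intervals and an application to the Waring--Goldbach problem.
{\em Mathematika}, 62:508--523, 2016.

\bibitem{Hux}
M.~N. Huxley.
On the difference between consecutive primes.
{\em Invent. Math.}, 15:164--170, 1972.

\bibitem{HS}
M.~N. Huxley and P.~Sargos.
Points entiers au voisinage d'une courbe plane de classe $C^n$.
{\em Acta Arith.}, 69:359--366, 1995.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski.
{\em Analytic number theory}.
American Mathematical Society, 2004.

\bibitem{KLR}
A.~Kanigowski, M.~Lema\'nczyk, and M.~Radziwi{\l}{\l}.
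Prime number theorem for analytic skew products.
arXiv:2004.01125.

\bibitem{MPPTW}
K.~Matom\"aki, M.~Pandey, J.~Pliego, J.~Ter\"av\"ainen, and M.~Wang.
Higher order uniformity of the primes and cancellation of the M\"obius function in shorter intervals.
arXiv:2610.09567.

\bibitem{MRT}
K.~Matom\"aki, M.~Radziwi{\l}{\l}, and T.~Tao.
Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges.
{\em Proc. Lond. Math. Soc. (3)}, 118:284--350, 2019.

\bibitem{MRTTZ}
K.~Matom\"aki, M.~Radziwi{\l}{\l}, T.~Tao, J.~Ter\"av\"ainen, and T.~Ziegler.
Higher uniformity of bounded multiplicative functions in short intervals on average.
arXiv:2007.15644.

\bibitem{MS}
K.~Matom\"aki and X.~Shao.
Discorrelation between primes in short intervals and polynomial phases.
arXiv:1902.04708.

\bibitem{MSTT}
K.~Matom\"aki, X.~Shao, T.~Tao, and J.~Ter\"av\"ainen.
Higher uniformity of arithmetic functions in short intervals I. All intervals.
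arXiv:2204.03754.

\bibitem{Mon}
H.~L. Montgomery.
{\em Ten lectures on the interface between analytic number theory and harmonic analysis}.
American Mathematical Society, 1994.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
{\em Multiplicative number theory. I. Classical theory}.
Cambridge University Press, 2007.

\bibitem{Ram}
K.~Ramachandra.
Some problems of analytic number theory.
{\em Acta Arith.}, 31:313--324, 1976.

\bibitem{Shiu}
P.~Shiu.
A Brun--Titchmarsh theorem for multiplicative functions.
{\em J. Reine Angew. Math.}, 313:161--170, 1980.

\bibitem{Ter}
J.~Ter\"av\"ainen.
Quantitative Gowers uniformity of the primes in intervals of length $X^{5/8+\varepsilon}$.
arXiv:2610.03707.

\bibitem{Zhan}
T.~Zhan.
On the representation of large odd integer as a sum of three almost equal primes.
{\em Acta Math. Sinica (N.S.)}, 7:259--272, 1991.

\end{thebibliography}

\end{document}
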